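\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nak}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Derived equivalence classification of\\ selfinjective special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
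We classify all selfinjective special biserial algebras over an algebraically closed field up to derived equivalence. Such an algebra determines a surface with a periodic diffeomorphism, a line field and a rank one local system. Apart from an explicit family of Loewy length at most three, two algebras are derived equivalent exactly when these decorated surfaces are equivalent. We convert this criterion into a complete list of explicit invariants. The list includes a generalized Arf invariant, which vanishes for Brauer graph algebras but is needed in general.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and the main results}

We work over an algebraically closed field $K$ of arbitrary characteristic. The algebras to be classified are finite dimensional, basic, connected and different from $K$. Modules are right modules, and paths are composed from left to right. An algebra is \emph{special biserial} \cite{SW} if it has a presentation $KQ/I$ such that at most two arrows start and at most two arrows end at each vertex, and such that for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. The selfinjective special biserial algebras are one of the main families of tame selfinjective algebras. They include algebras of finite type, domestic algebras and algebras of non-polynomial growth.

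By Rickard's theorem \cite{Ri1}, the algebras derived equivalent to $A$ are the endomorphism algebras of the tilting complexes over $A$. The resulting classification problem has been solved for several parts of our family. Rickard \cite{Ri2} treated Brauer tree algebras, and Asashiba \cite{As} all selfinjective algebras of finite type. Bocian, Holm and Skowro\'nski \cite{BHS} found derived normal forms for the standard one-parametric selfinjective algebras; those of type $\wt{\mathbb A}$ are special biserial. Following work of Kauer \cite{Ka} and Antipov, Opper and Zvonareva \cite{OZ} classified the Brauer graph algebras, which are the symmetric members of the family. The members whose commutativity relations involve no scalars are the biserial fractional Brauer graph algebras of Li and Liu \cite{LL}. Xing has recently found derived invariants for a subclass of these \cite{X1} and studied their two-term tilting complexes \cite{X2}.

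The two questions on dimensions at the end of \cite{BHS} are answered in the preprint \cite{CCWX}. Here we take up the classification problem and solve it for all selfinjective special biserial algebras. Nothing is assumed about growth, the Nakayama automorphism or the scalars in the relations.

A \emph{Brauer datum} $\B=(H,\iota,\rho,d,\theta)$ consists of
\begin{itemize}
\item a finite nonempty set $H$ of \emph{half-edges}, with a fixed point free involution $\iota$ and a permutation $\rho$ which together act transitively;
\item a $\rho$-invariant function $d:H\to\Z_{>0}$ such that the permutation $\nu(h)=\rho^{d(h)}h$ commutes with $\iota$;
\item a function $\theta:H\to K^{*}$ with $\theta(\iota h)=\theta(h)^{-1}$.
\end{itemize}
The $\rho$-orbits are the \emph{vertices}, and the pairs $[h]=\{h,\iota h\}$ the \emph{edges}, of a graph $\Gamma$. Let $V$ and $E$ be the sets of vertices and edges. The algebra $A(\B)$ is given by the quiver with vertex set $E$ and arrows $\alpha_h:[h]\to[\rho h]$, and the relations
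\[
\alpha_h\alpha_{\iota\rho h}=0,\qquad
\pi_h=\theta(h)\,\pi_{\iota h},\qquad\text{where }
\pi_h=\alpha_h\alpha_{\rho h}\cdots\alpha_{\rho^{d(h)-1}h}.
\]
Every selfinjective special biserial algebra has this form (Proposition \ref{exist}). We call $\B$ and $A(\B)$ \emph{exceptional} if $\rho\iota=\iota\rho$ and $d$ is constant with value $1$ or $2$. The exceptional algebras are those with radical square zero, and those with radical cube zero whose quiver is an oriented cycle with all arrows doubled.

We attach the following invariants to $\B$. The group $\langle\nu\rangle$ acts freely on $H$, because it centralizes a transitive group. Let $N$ be its order. The \emph{multiplicity} of a vertex $v$ is
\[
m(v)=N\,d(v)/\val(v),
\]
a positive integer prime to $N$. Put $\Theta(h)=\prod_{j=0}^{N-1}\theta(\nu^jh)$ and $\psi=\rho^{-1}\iota$. If $f$ is a cycle of $\psi$ on $H/\langle\nu\rangle$ passing through the orbit of $h$, its \emph{face type} is the triple
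\[
(p_f,n_f,\lambda_f)\in G:=\Z\times\Z/N\times K^*,
\]
where $p_f$ is the length of $f$, $\psi^{p_f}h=\nu^{n_f}h$ and $\lambda_f=\prod_{i=0}^{p_f-1}\Theta(\psi^ih)$. An edge $[h]$ is \emph{folded} if $\iota h\in\langle\nu\rangle h$; then $N$ is even and $\iota h=\nu^{N/2}h$. If $o$ is the number of $\nu$-orbits of folded edges, the \emph{genus} $g$ is given by
\begin{equation}\label{genus}
4-4g=2|V|+o+\sum_f(2-p_f).
\end{equation}
In Section \ref{surface} we associate to $\B$ a decorated surface, whose quotient by $\nu$ has genus $g$. From $2g$ curves on the quotient we read off a finitely generated subgroup $U$ of an explicit factor group of $G$, and an element $\kappa$ of a factor group of $U\otimes U$. We call $(U,\kappa)$ the \emph{Arf datum} of $\B$. It is trivial if $g=0$.

\begin{main}\label{T1}
Let $\B$ and $\B'$ be Brauer data, not both exceptional. Then the following conditions are equivalent.
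\begin{enumerate}
\item[\rm(1)] $A(\B)$ and $A(\B')$ are derived equivalent.
\item[\rm(2)] The decorated surfaces of $\B$ and $\B'$ are equivalent.
\item[\rm(3)] $\B$ and $\B'$ have the same numbers $N$ and $g$, the same multiset of multiplicities, the same multiset of face types and the same Arf datum.
\end{enumerate}
Two exceptional algebras are derived equivalent only if they are isomorphic.
\end{main}

Without scalars the Arf datum becomes numerical. Fix one of the multiplicities, say $m_0$. Put $r=1$ if there is a folded edge. Otherwise let $r$ be the greatest common divisor of $2N$ and all the numbers $2(m(v)-m_0)$ and $p_f-2+2m_0n_f$. With the curves $a_i,b_i$, the winding number $w$ and the monodromy $\mu$ of Section \ref{surface}, put
\[
x_i=w(a_i)+2m_0\mu(a_i),\qquad y_i=w(b_i)+2m_0\mu(b_i)\qquad\text{in }\Z/r.
\]

\begin{main}\label{T2}
Let $\B$ and $\B'$ be Brauer data with $\theta=1$ and $\theta'=1$, not both exceptional. Then $A(\B)$ and $A(\B')$ are derived equivalent if and only if $N$, $g$, the multiplicities and the face types agree, and one of the following holds.
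\begin{enumerate}
\item[\rm(1)] $g=0$.
\item[\rm(2)] $g=1$, and the numbers $\gcd(r,x_1,y_1)$ agree.
\item[\rm(3)] $g\geqslant2$, and either both or neither of $\Gamma,\Gamma'$ are bipartite. If both are bipartite and $4\mid r$, it is further required that the sums $\sum_i(x_i/2+1)(y_i/2+1)$ agree modulo $2$.
\end{enumerate}
\end{main}

For $N=1$ we have $r\leqslant2$, and Theorem \ref{T2} reduces to the classification in \cite{OZ}. For $N>1$ the greatest common divisor in (2) and the sum in (3) both separate algebras whose other invariants agree. In the presence of scalars, one derived equivalence class may contain infinitely many algebras of the same dimension. Examples are given in Section \ref{examples}.

The proof combines several known ideas. We write $A(\B)$ as the quotient of a graph order by a normal element. For Brauer graph algebras this point of view goes back to Kauer and Roggenkamp \cite{KR} and was developed by Gnedin \cite{Gn} and Eisele \cite{Ei}. Tilting complexes are lifted to the order by Rickard's method \cite{Ri3}. The description of complexes by arcs, and the role of line fields, come from the theory of gentle algebras \cite{HKK,LP,OPS,APS}. The invariant $\kappa$ generalizes both the Arf invariant of a spin structure \cite{Jo} and Edmonds' invariant of an abelian covering \cite{Ed}.

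Section \ref{data} contains the classification up to isomorphism, and Section \ref{surface} the definition of the surface and the Arf datum. In Sections \ref{arcs}, \ref{spines} and \ref{lifting} we determine all tilting complexes over $A(\B)$ and their endomorphism algebras. Section \ref{quadratic} classifies quadratic functions on symplectic lattices. Theorem \ref{T1} is proved in Section \ref{proof1} and Theorem \ref{T2} in Section \ref{examples}.

\section{Selfinjective special biserial algebras}\label{data}

Let $\B$ be a Brauer datum and $A=A(\B)$. Let $\OO$ be the algebra with basis $(h,n)$, where $h\in H$ and $n\in\Z$, and multiplication
\[
(h,n)(h',n')=\begin{cases}(h,n+n')&\text{if }h'=\rho^nh,\\0&\text{otherwise.}\end{cases}
\]
Let $\Lambda\subset\OO$ be the subalgebra spanned by the idempotents $e_{[h]}=(h,0)+(\iota h,0)$ and the elements $(h,n)$ with $n\geqslant1$. Via $\alpha_h=(h,1)$, it is the path algebra of our quiver modulo the relations $\alpha_h\alpha_{\iota\rho h}=0$.

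For $u:H\to K^*$ put $\hat u=\sum_hu(h)(h,0)$, and put $\varpi=\sum_h(h,d(h))$. These are units of $\OO$ which normalize $\Lambda$. Indeed, $\varpi^{-1}(h,n)\varpi=(\nu h,n)$, and conjugation by $\hat u$ rescales the $(h,n)$. Choose $c:H\to K^*$ with $c(\iota h)=-\theta(h)c(h)$, and set
\[
z=\hat c\,\varpi,\qquad J=z\Lambda=\Lambda z.
\]
Since $e_{[h]}z=c(h)(\pi_h-\theta(h)\pi_{\iota h})$, we have $A=\Lambda/J$. The ideal $J$ is spanned by these elements and the $(h,n)$ with $n>d(h)$.

\begin{lemma}\label{frob}
The algebra $A$ is selfinjective, and it has a Nakayama automorphism $\nak$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\nak^N$ fixes the $e_{[h]}$ and multiplies $\alpha_h$ by $B(h)/B(\rho h)$, where $B:H\to K^*$ is $\nu$-invariant and $B(\iota h)/B(h)=\Theta(h)$.
\item[\rm(2)] $\nak$ differs from the automorphism $x\mapsto zxz^{-1}$ by an element of a connected algebraic group of automorphisms fixing the $e_{[h]}$.
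\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=1$ if $N$ is odd, and choose $\zeta\in K$ with $\zeta^{N/2}=-1$ if $N$ is even. The stabilizer of a half-edge in $\langle\iota\rangle\times\langle\nu\rangle$ is trivial or generated by $\iota\nu^{N/2}$. Hence there is $\varepsilon:H\to K^*$ with $\varepsilon(\iota h)=-\varepsilon(h)$ and $\varepsilon(\nu h)=\zeta\varepsilon(h)$.

The form $\tr(h,n)=\delta_{n,0}$ on $\OO$ satisfies $\tr(xy)=\tr(yx)$. For $y\in\OO$ we have $\tr(\hat\varepsilon y\Lambda)=0$ if and only if $y\in\Lambda$, as one sees by testing on the basis of $\Lambda$. So $x\mapsto\tr(\hat\varepsilon z^{-1}x)$ induces a Frobenius form on $\Lambda/J$. Its Nakayama automorphism is conjugation by $z\hat\varepsilon^{-1}=\hat b\varpi$, where $b(h)=c(h)/\varepsilon(\nu h)$. Now $b(\iota h)/b(h)=\theta(h)$, and $(\hat b\varpi)^N=\hat B\varpi^N$ with $B(h)=\prod_{j<N}b(\nu^jh)$. As $\varpi^N$ is central, (1) follows.

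Let $M$ be the product of the multiplicities. Consider the pairs $(x,\tau)$, where $\tau\in K^*$ and $x:H\to K^*$ is $\nu$-invariant, such that
\[
\prod_{0\leqslant j<\val(v)/N}x(\rho^jh)=\tau^{M/m(v)}\qquad\text{for all }h\in v\in V.
\]
They form a torus, since at each vertex one can solve for one value of $x$. The rescaling $\alpha_h\mapsto x(h)\alpha_h$ multiplies $z$ by $\tau^M$, so this torus acts on $A$. On $v$ we have $\rho^{\val(v)/N}=\nu^u$ with $um(v)\equiv1\pmod N$. Therefore $x(h)=\varepsilon(\rho h)/\varepsilon(h)$ and $\tau=\zeta^{M'}$, where $MM'\equiv1\pmod N$, form a point of the torus. This point acts as conjugation by $\hat\varepsilon^{-1}$, which proves (2).
\end{proof}

The next statement is essentially known; compare \cite{SW,LL}.

\begin{proposition}\label{exist}
The selfinjective special biserial algebras are exactly the algebras $A(\B)$.
\end{proposition}

\begin{proof}
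The algebra $A(\B)$ is special biserial, as one sees after deleting redundant arrows. Conversely, let $A=KQ/I$ be selfinjective and special biserial. If an arrow lies in the socle, then $A$ has a projective module of length two, so it is a Nakayama algebra with radical square zero. It then arises from $H=\Z/n\times\Z/2$ with $d=1$.

Otherwise each arrow $\alpha$ has a unique successor $\rho\alpha$ with $\alpha\cdot\rho\alpha\neq0$, and $\rho$ is a permutation. Let $d(\alpha)\geqslant2$ be the length of the longest nonzero path starting with $\alpha$. This path lies in the socle, which is the same on both sides. Hence $d(\rho^{-1}\alpha)\leqslant d(\alpha)$, and $d$ is $\rho$-invariant. If $\alpha$ starts at $e$, then $\nu\alpha=\rho^{d(\alpha)}\alpha$ starts at the image $\nu e$ of $e$ under the Nakayama permutation. So $e$ and $\nu e$ are sources of equally many arrows.

For each $e$ which is the source of only one arrow, add a symbol $h_e$ with $\rho h_e=h_{\nu e}$ and $d(h_e)=1$. Let $H$ consist of the arrows and these symbols, and let $\iota$ exchange the two elements belonging to each $e$. Then $\nu$ commutes with $\iota$. Sending $\alpha_{h_e}$ to a generator of $\soc eA$ gives a surjection $\Lambda\to A$. The images of $\pi_h$ and $\pi_{\iota h}$ are nonzero and proportional, which defines $\theta$. The induced surjection $A(\B)\to A$ is injective on the socle, hence bijective.
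\end{proof}

We regard $\Theta$ as a $1$-cocycle on $\Gamma$. It is a coboundary if $\Theta(h)=y(\iota h)/y(h)$ for a $\rho$-invariant function $y$. An \emph{isomorphism} of Brauer data is a bijection of half-edges which respects $\iota$, $\rho$, $d$ and the class $[\Theta]\in H^1(\Gamma;K^*)$.

\begin{proposition}\label{iso}
Isomorphic Brauer data have isomorphic algebras. Conversely, let $A(\B)\cong A(\B')$. Then $\B$ is exceptional if and only if $\B'$ is, and if they are not exceptional, then $\B\cong\B'$.
\end{proposition}

\begin{proof}
For $X:H\to K^*$ put $\ov X(h)=\prod_{j<N}X(\nu^jh)$. Suppose that $\theta,\theta'$ are defined on the same $(H,\iota,\rho,d)$ and that $\Theta'(h)/\Theta(h)=y(\iota h)/y(h)$ with $y$ invariant under $\rho$. Choose $X$ with $X(\iota h)/X(h)=\theta'(h)/\theta(h)$. Then $\ov X/y$ is invariant under $\iota$ and $\nu$. Dividing $X$ by an invariant $N$-th root of this function, we get $\ov X=y$. Now the equations
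\[
x(\nu h)/x(h)=X(\rho h)/X(h)
\]
have a solution $x$, because the right hand side has product $1$ over each $\nu$-orbit. The function $\prod_{j<d(h)}x(\rho^jh)$ differs from $X(h)$ by a constant on each vertex, and we make it equal to $X(h)$ by rescaling $x$. Multiplying the arrows by $x$ gives an isomorphism between the two algebras.

For the converse, note that $\rad e_{[h]}A/\soc e_{[h]}A=W_h\oplus W_{\iota h}$, where $W_h$ is uniserial with composition factors $[\rho h],\dots,[\rho^{d(h)-1}h]$. We use the following remark:
\begin{itemize}
\item[$(*)$] if $d(h)=d(\iota h)\leqslant2$ and $\rho\iota h=\iota\rho h$ for one $h$, then $\B$ is exceptional.
\end{itemize}
Indeed, then $\iota\rho^jh=\rho^j\iota h$ for all $j$, since $\nu$ commutes with $\iota$, and these half-edges exhaust $H$. (If $d(h)=d(\iota h)=1$, the equation $\rho\iota h=\iota\rho h$ is automatic.) If $d(h)\geqslant3$, the top two layers of $W_h$ are linked by $\alpha_{\rho h}$, so $W_h\not\cong W_{\iota h}$. Thus $\B$ is exceptional if and only if $W_h\cong W_{\iota h}$ for some $h$, and this is a property of the algebra.

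Assume that $\B$ is not exceptional. Identify $A=A(\B')$ so that the idempotents agree. By the Krull--Schmidt theorem we may identify $H=H'$ so that $\iota=\iota'$ and $W_h\cong W'_h$. Then $d=d'$. The Nakayama permutation and the tops and socles of the $W_h$ show that $[\rho^{\pm1}h]=[\rho'^{\pm1}h]$.

The $\alpha_h$ with $d(h)\geqslant2$ give a basis of $\rad A/\rad^2A$. Let $L_h$ be the line spanned by the corresponding vector of the dual basis. If $d(h)\geqslant3$, then $L_{\rho h}$ is the extension class of $W_h/\rad^2W_h$, so
\begin{equation}\label{lines}
L_{\rho h}=L'_{\rho'h}.
\end{equation}
If both $d(h),d(\iota h)\geqslant3$, then neither of $W_h,W_{\iota h}$ maps onto the other. So their images in $e_{[h]}(\rad A/\rad^2A)$ do not depend on the decomposition, and $L_h=L'_h$.

Suppose that $\rho'h\neq\rho h$. Then $\rho'h=\iota\rho h$, so $d(\iota\rho h)=d(h)$ and $[\rho^{-1}\iota\rho h]=[h]$. Thus $\rho\iota h=\iota\rho h$ and $d(\iota h)=d(h)$, and $(*)$ gives $d(h)\geqslant3$. But then $L_{\rho h}=L'_{\iota\rho h}=L_{\iota\rho h}$, which is absurd. Hence $\rho=\rho'$.

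The automorphisms $\nak^N$ and $\nak'^N$ differ by an inner automorphism fixing the idempotents. On $\rad A/\rad^2A$ the latter multiplies $\alpha_h$ by $u([h])/u([\rho h])$ for some $u:E\to K^*$. By $(*)$, one of any two parallel arrows of the Gabriel quiver has $d\geqslant3$. By \eqref{lines} its line is a common eigenline of the two automorphisms. Comparing eigenvalues, we find that $y(h)=B(h)/(B'(h)u([h]))$ is $\rho$-invariant on the vertices with $d\geqslant2$. Every edge meets such a vertex, so $u$, and hence $y$, is $\nu$-invariant. As $\rho=\nu$ on the remaining vertices, $y$ is $\rho$-invariant. Finally $\Theta(h)/\Theta'(h)=y(\iota h)/y(h)$.
\end{proof}

\section{The decorated surface and the Arf datum}\label{surface}

Embed $\Gamma$ in a closed oriented surface $S$ so that $\rho$ is the counterclockwise order at each vertex and the components of $S\setminus\Gamma$ are discs. Choose a centre in each disc. Let $F$ be the set of centres and $\Sigma=S\setminus(V\cup F)$. Joining each centre to the corners of its disc cuts $S$ into quadrilaterals, each having one edge of $\Gamma$ as a diagonal. Foliating each quadrilateral by arcs parallel to this diagonal gives a line field $\eta$ on $\Sigma$. Up to homotopy it is the only line field which is radial near $V$ and tangent to the edges.

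The permutation $\nu$ extends to a diffeomorphism of $S$ of order $N$ preserving $\eta$ and $F$. It fixes each vertex $v$ and rotates a neighbourhood of it through $2\pi m(v)/N$. Since $S\setminus F$ retracts onto $\Gamma$, we have $[\Theta]\in H^1(S\setminus F;K^*)$.

The \emph{decorated surface} of $\B$ is $(S,V,F,\nu,m,\eta,[\Theta])$. An \emph{equivalence} of decorated surfaces is an orientation preserving diffeomorphism which commutes with $\nu$ and respects $V$, $F$, $m$, $[\Theta]$ and the homotopy class of $\eta$.

Let $\ov S=S/\langle\nu\rangle$. Its \emph{marked points}, of three kinds, are the images of the vertices, of the centres and of the midpoints of the folded edges. Let $\ov\Sigma$ be their complement. Over $\ov\Sigma$ the map $S\to\ov S$ is a covering with group $\langle\nu\rangle$, and we denote its monodromy by $\mu:H_1(\ov\Sigma)\to\Z/N$. The line field descends to $\ov\Sigma$. So does $\Theta$, since it is $\nu$-invariant and equal to $1$ on folded edges. For an immersed oriented closed curve $a$ in $\ov\Sigma$, let $w(a)$ be the number of half-turns of its tangent relative to the line field. Put
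\[
\varphi(a)=(w(a),\mu(a),\Theta(a))\in G.
\]
We write $G$ additively. Then $\varphi$ is a homomorphism on the first homology group of the unit tangent bundle $T\ov\Sigma$, evaluated on the tangent lift of $a$. Its value on the fibre is $t=(2,0,1)$.

For a small counterclockwise circle $c_x$ about a marked point $x$ we have
\begin{equation}\label{local}
\varphi(c_x)=\begin{cases}
(0,m(v)^{-1},1)&\text{at a vertex }v,\\
(p_f,n_f,\lambda_f)&\text{at the centre of a face }f,\\
(1,N/2,1)&\text{at a midpoint.}
\end{cases}
\end{equation}
Put $\beta_x=\varphi(c_x)-t$. By the Poincar\'e--Hopf theorem, a compact subsurface $Y\subseteq\ov S$ with no marked point on its boundary satisfies
\begin{equation}\label{PH}
\varphi(\partial Y)=\chi(Y)t+\sum_{x\in Y}\beta_x.
\end{equation}
For $Y=\ov S$ this shows that the number $g$ in \eqref{genus} is the genus of $\ov S$.

\begin{lemma}\label{quot}
Two decorated surfaces are equivalent if and only if $N=N'$ and there is an orientation preserving diffeomorphism $\ov S\to\ov S{}'$ which respects the marked points, their kinds, the multiplicities and $\varphi$.
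\end{lemma}

\begin{proof}
Equivariant diffeomorphisms correspond to diffeomorphisms of the quotients which respect $\mu$. The homotopy classes of line fields on $\ov\Sigma$ form a torsor under $H^1(\ov\Sigma;\Z)$ and are determined by their winding numbers. Pulling back to a finite covering and restricting to the complement of finitely many points are both injective on $H^1(-;\Z)$. So the line fields correspond upstairs if and only if they correspond downstairs. The same holds for $[\Theta]$, because $\Gamma$ and its quotient have the same vertices.
\end{proof}

If $g\leqslant1$, let $R\subseteq G$ be generated by the $\beta_x$, and put $\ov t=0$. If $g\geqslant2$, let $R$ be generated by the $\beta_x$ and $2t$, and let $\ov t$ be the class of $t$ in $G/R$. In both cases $2\ov t=0$. Write $\langle-,-\rangle$ for the intersection form on $H_1(\ov S)$.

\begin{lemma}\label{Phi}
There is a unique function $\Phi:H_1(\ov S)\to G/R$ such that
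\begin{equation}\label{quad}
\Phi(x+y)=\Phi(x)+\Phi(y)+\langle x,y\rangle\ov t,
\end{equation}
and $\Phi([a])=\varphi(a)+\ov t$ for every simple closed curve $a$ in $\ov\Sigma$ which does not separate $\ov S$.
\end{lemma}

\begin{proof}
Uniqueness is clear. The kernel of the surjection $H_1(T\ov\Sigma)\to H_1(T\ov S)$ is generated by the differences between the lifts of the $c_x$ and the fibre $\mathfrak f$. So modulo $R$ the map $\varphi$ is defined on $H_1(T\ov S)$.

If $g=1$, compose it with the section of $H_1(T\ov S)\to H_1(\ov S)$ given by a constant vector field. This works because every nonseparating simple curve on a torus is isotopic to a straight one.

If $g\geqslant2$, we use Johnson's lift \cite{Jo}. It is a map $x\mapsto\wt x$ from $H_1(\ov S;\Z/2)$ to $H_1(T\ov S;\Z/2)$ with $\wt{x+y}=\wt x+\wt y+\langle x,y\rangle\mathfrak f$, and it sends a simple closed curve to its tangent lift plus $\mathfrak f$. The group $H_1(T\ov S)/\langle2\mathfrak f\rangle$ is the fibre product of $H_1(\ov S)$ and $H_1(T\ov S;\Z/2)$ over $H_1(\ov S;\Z/2)$. So we may take $\Phi(x)=\varphi(x,\wt x)$.
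\end{proof}

Choose simple closed curves $a_1,b_1,\dots,a_g,b_g$ in $\ov\Sigma$ which give a symplectic basis of $H_1(\ov S)$. The \emph{Arf datum} of $\B$ consists of the subgroup $U\subseteq G/R$ generated by $\ov t$ and the values of $\Phi$, and the element
\[
\kappa=\sum_{i=1}^g(\varphi(a_i)+\ov t)\otimes(\varphi(b_i)+\ov t)\ \in\
Q(U,\ov t):=(U\otimes U)\big/\big\langle(u+\ov t)\otimes u:u\in U\big\rangle.
\]
The group $U$ is generated by $\ov t$ and the $\varphi(a_i),\varphi(b_i)$. By Proposition \ref{witt} below, $\kappa$ does not depend on the chosen curves. Note that $G/R$ and $\ov t$ are determined by the other invariants in Theorem \ref{T1}(3), in view of \eqref{genus} and \eqref{local}.

\section{Complexes attached to arcs}\label{arcs}

Morphisms of complexes are taken in the homotopy category. An \emph{arc} is a homotopy class of paths with endpoints in $V$ and interior in $\Sigma$ which cannot be contracted to an endpoint.

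Let $\wt\Gamma$ be the preimage of $\Gamma$ in the universal covering of $\Sigma$, with the points over $V$ added as cusps. It is a tree, and $\rho$ orders the half-edges at each of its vertices like $\Z$. An arc $\gamma$ lifts to a pair of distinct vertices of $\wt\Gamma$. The path between them runs through edges from $h_i$ to $\iota h_i$, for $0\leqslant i\leqslant k$, where
\[
h_i=\rho^{n_i}\iota h_{i-1},\qquad n_i\neq0\qquad(1\leqslant i\leqslant k).
\]
Each passage round a vertex contributes a half-turn relative to $\eta$. So the winding number of $\gamma$ is
\begin{equation}\label{wind}
w(\gamma)=-\sum_{i=1}^k\sgn n_i.
\end{equation}
The same formula holds for closed curves, with indices read cyclically.

The \emph{string complex} $X(\gamma)$ has the terms $P_i=e_{[h_i]}\Lambda$. If $n_i>0$, its differential has the component $P_i\to P_{i-1}$ given by left multiplication with $(\iota h_{i-1},n_i)$. If $n_i<0$, it has the component $P_{i-1}\to P_i$ given by $(h_i,-n_i)$. This defines $X(\gamma)$ up to shift, and $\deg P_k-\deg P_0=w(\gamma)$.

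We have $P_i\otimes_\Lambda\OO=(h_i,0)\OO\oplus(\iota h_i,0)\OO$, and the $i$-th component of the differential identifies $(\iota h_{i-1},0)\OO$ with $(h_i,0)\OO$. Thus $X(\gamma)\otimes_\Lambda\OO$ is the direct sum of a contractible complex and two \emph{end terms}. These are $(h_0,0)\OO$ in degree $\deg P_0$ and $(\iota h_k,0)\OO$ in degree $\deg P_k$.

The same definitions apply to $\wt\Gamma$, which describes the universal Galois covering of $\Lambda$. For a fixed lift $\wt\gamma$ of $\gamma$, the covering functor gives
\begin{equation}\label{cover}
\Hom(X(\gamma),X(\gamma')[n])=\bigoplus_{\wt\gamma'}\Hom(X(\wt\gamma),X(\wt\gamma')[n]),
\end{equation}
where $\wt\gamma'$ runs through the lifts of $\gamma'$. Any two lifted arcs lie in a finite subtree of $\wt\Gamma$. The full subcategory on the edges of this subtree is a finite dimensional gentle algebra whose surface, in the sense of \cite{OPS}, is a disc. The description of morphisms and cones in \cite[Sections 3 and 4]{OPS} gives the following for $X=X(\wt\gamma)$ and $X'=X(\wt\gamma')$. Here $\Hom^*$ is the sum over all shifts.
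\begin{enumerate}
\item[(a)] $\Hom^*(X,X)=K$.
\item[(b)] If the arcs neither cross nor share an endpoint, then $\Hom^*(X,X')=0$.
\item[(c)] If they cross, then $\Hom(X,X'[n])\neq0$ and $\Hom(X',X[1-n])\neq0$ for some $n$.
\item[(d)] If they share exactly one endpoint $\wt v$, and $\wt\gamma$ comes after $\wt\gamma'$ in the order at $\wt v$, then $\Hom^*(X,X')=K$ and $\Hom^*(X',X)=0$. The cone of a nonzero morphism is the string complex of the arc joining the other two endpoints.
\end{enumerate}
In (d) the cone has no end term at $\wt v$. So the morphism induces an isomorphism between the end terms at $\wt v$, and its degree is the difference of their degrees.

Call a complex $T$ \emph{orthogonal} if $\Hom(T,T[n])=0$ for all $n\neq0$. By \eqref{cover} and (a)--(d), a sum of string complexes is orthogonal if and only if no two lifts of its arcs cross and all its end terms at any one vertex $v$ lie in the same degree $\delta(v)$. In that case
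\begin{equation}\label{delta}
w(\gamma)=\delta(v')-\delta(v)\qquad\text{for each of its arcs $\gamma$ from $v$ to $v'$.}
\end{equation}
We represent arcs by geodesics for a complete $\nu$-invariant hyperbolic metric of finite area on $\Sigma$, which exists since $\chi(\Sigma)=-|E|<0$. Arcs with noncrossing lifts are then simple and have disjoint interiors.

Condition \eqref{delta} holds for some $\delta:V\to\Z$ if and only if $\eta$ is homotopic to a line field which is radial near $V$ and tangent to the given arcs. Indeed, a homotopy between line fields radial near $V$ turns the field at each vertex through an integral number of half-turns. These integers can be prescribed, and they change $w$ by the corresponding coboundary.

A \emph{spine} is a graph $\Delta\subset S\setminus F$ with vertex set $V$ such that every component of $S\setminus\Delta$ is a disc containing exactly one point of $F$. Its edges are distinct arcs.

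\begin{lemma}\label{count}
An orthogonal sum of string complexes involves at most $|E|$ distinct arcs. If it involves exactly $|E|$, then these are the edges of a spine.
\end{lemma}

\begin{proof}
Let $\Delta$ be the union of $V$ and the $n$ arcs involved. We may assume that $\eta$ is tangent to the arcs. Suppose that a component $Y$ of $S\setminus\Delta$ contains no point of $F$, and let $k$ be the number of its corners. Remove small discs about the vertices. The line field on $Y$ is then tangent to the sides and transverse to the circular parts of the boundary, so the Poincar\'e--Hopf theorem gives $2\chi(Y)=k$.

Hence $Y$ is a bigon or an annulus without corners. If it is a bigon between different arcs, these arcs are homotopic, which is impossible. In the remaining cases $S$ is a sphere and $F$ is empty, which is also impossible.

So $S\setminus\Delta$ has at most $|F|$ components, each with $\chi(Y)\leqslant1$. The assertions follow from
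\[
|V|-n+\sum_Y\chi(Y)=\chi(S)=|V|-|E|+|F|.\qedhere
\]
\end{proof}

\section{Tilting complexes from spines}\label{spines}

A spine $\Delta$ is \emph{admissible} if it is $\nu$-invariant and its edges satisfy \eqref{delta} for some $\delta$. By the preceding section, the second condition says that the line field of $\Delta$ is homotopic to $\eta$. Let $T_\Delta$ be the sum of the complexes $X(\gamma)$ over the edges of $\Delta$, shifted so that the end terms at $v$ lie in degree $\delta(v)$.

\begin{proposition}\label{endo}
If $\Delta$ is an admissible spine, then $T_\Delta\otimes_\Lambda A$ is a tilting complex over $A$. Its endomorphism algebra is $A(\B_\Delta)$, where $\B_\Delta$ is a Brauer datum with graph $\Delta$, the same $N$ and the same multiplicities as $\B$, and the same class $[\Theta]\in H^1(S\setminus F;K^*)$. In particular, the decorated surfaces of $\B_\Delta$ and $\B$ are equivalent.
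\end{proposition}

\begin{proof}
Put $T=T_\Delta$. This complex is orthogonal. The preimage $\wt\Delta$ of $\Delta$ is connected and contains all vertices of $\wt\Gamma$. So by (d) the summands of $T$ generate all string complexes, and in particular $\Lambda$.

Let $(H',\iota',\rho')$ describe the half-edges of $\Delta$, and form $\Lambda'\subset\OO'$ as in Section \ref{data}. The end terms of $T$ are indexed by $H'$. Write $(\ov h,0)\OO$ for the end term of $h\in H'$.

Given $h\in H'$ and $n\in\Z$, lift $h$ to a half-edge of $\wt\Delta$ and move $n$ steps round its vertex, arriving at a lift of $h_*=\rho'^nh$. The corresponding lifts of $\ov h$ and $\ov h_*$ are, say, $l$ steps apart in $\wt\Gamma$. Assign to $(h,n)\in\OO'$ the map $(\ov h_*,0)\OO\to(\ov h,0)\OO$ given by $(\ov h,l)$. This assignment is multiplicative and matches bases. Hence it identifies $\OO'$ with $\End(T\otimes_\Lambda\OO)$.

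By \eqref{cover} and (a)--(d), $\End(T)$ has a basis consisting of the identities of the summands and of maps which induce the $(h,n)$ with $n\geqslant1$. Thus $\End(T)=\Lambda'\subset\OO'$.

Next we compare $T$ with $TJ=T\otimes_\Lambda J$. Left multiplication by $z$ is an isomorphism $e_{[\nu h]}\Lambda\to e_{[h]}J$. Let $\gamma$ be an edge of $\Delta$, with half-edges $h_0,\dots,h_k$ as in Section \ref{arcs}. Choose $s_0,\dots,s_k\in K^*$ with
\begin{equation}\label{scal}
s_i\,c(h_i)=s_{i-1}\,c(\iota h_{i-1})\qquad(1\leqslant i\leqslant k).
\end{equation}
For $y=(h,n)$ we have $yz=c(\rho^nh)\,y\varpi$ and $z\,(\nu h,n)=c(h)\,y\varpi$. So \eqref{scal} says exactly that the maps $s_iz$ form an isomorphism of complexes $X(\nu\gamma)\to X(\gamma)J$. The degrees match because $\nu$ fixes the vertices. The sum of these maps is an isomorphism $T\to TJ$. Composing it with the inclusion gives $z'\in\Lambda'$, and the image of $\Hom(T,TJ)$ in $\Lambda'$ is $z'\Lambda'$.

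Let $h$ be the initial half-edge of $\gamma$, at the vertex $v$. On the end terms of $\gamma$ the map $z'$ is given by
\[
s_0c(h_0)\,(h_0,d(h_0))\qquad\text{and}\qquad s_kc(\iota h_k)\,(\iota h_k,d(\iota h_k)).
\]
Consider the lift of $\nu$ which fixes a cusp over $v$ and shifts the half-edges of $\wt\Gamma$ there by $d(v)$ steps. Its $N$-th power is $m(v)$ full turns. So it shifts the half-edges of $\wt\Delta$ by $d'(v)=m(v)\val_\Delta(v)/N$ steps. It follows that $\rho'^{d'}=\nu$ on $H'$, and that $z'=\hat c'\varpi'$, where $c'(h)=s_0c(h_0)$ and $c'(\iota'h)=s_kc(\iota h_k)$. By \eqref{scal},
\[
\theta'(h):=-\frac{c'(\iota'h)}{c'(h)}=(-1)^k\prod_{i=0}^k\theta(h_i).
\]
By \eqref{wind} and \eqref{delta}, the sign $(-1)^k=(-1)^{w(\gamma)}$ is a coboundary on $\Delta$. Taking products over $\nu$-orbits gives $[\Theta']=[\Theta]$. So $\B_\Delta=(H',\iota',\rho',d',\theta')$ is a Brauer datum with the stated properties.

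Finally, apply $\Hom(T,-)$ to the exact sequence
\[
0\longrightarrow TJ\longrightarrow T\longrightarrow T\otimes_\Lambda A\longrightarrow0.
\]
We have $TJ\cong T$, and multiplication by $z'$ is injective since $z'$ is a unit of $\OO'$. Therefore $T\otimes_\Lambda A$ is orthogonal with endomorphism algebra $\Lambda'/z'\Lambda'=A(\B_\Delta)$. It generates the perfect complexes over $A$, because $T$ generates those over $\Lambda$.
\end{proof}

\section{Lifting tilting complexes}\label{lifting}

\begin{proposition}\label{all}
Every basic tilting complex over $A=A(\B)$ is isomorphic to $T_\Delta\otimes_\Lambda A$ for some admissible spine $\Delta$ and some choice of $\delta$.
\end{proposition}

\begin{proof}
Let $\ov T$ be a basic tilting complex, chosen minimal. It has $|E|$ indecomposable summands $\ov T_i$.

\emph{Step 1: invariance.} In the variety of complexes with given projective terms, the isomorphism class of a complex $X$ with $\Hom(X,X[1])=0$ is open \cite{HS}. Hence a connected algebraic group of automorphisms of $A$ fixing the idempotents fixes each $\ov T_i$ up to isomorphism. A basic tilting complex over a selfinjective algebra is also fixed by the Nakayama functor \cite{AR}. By Lemma \ref{frob}(2), $\ov T$ is therefore fixed by conjugation with $z$. That is,
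\begin{equation}\label{twist}
\ov T\otimes_AJ^n/J^{n+1}\cong\ov T\qquad(n\in\Z),
\end{equation}
where $J^n=z^n\Lambda\subset\OO$.

\emph{Step 2: grading.} Let $D>0$ be a common multiple of the $d(h)$, and give $\alpha_h$ the degree $D/d(h)$. Then $z$ is homogeneous of degree $D$, so $K^*$ acts on $A$. Consider the pairs consisting of $\tau\in K^*$ and an isomorphism of $\ov T_i$ onto its twist by $\tau$. They form a linear algebraic group, which maps onto $K^*$ by Step 1. A maximal torus of this group also maps onto $K^*$, so there is a one-parameter subgroup lying over $\tau\mapsto\tau^l$ for some $l>0$. Its weight spaces grade $\ov T_i$. After replacing $D$ by a multiple, we may thus assume that all $\ov T_i$ are complexes of graded projective modules.

\emph{Step 3: lifting.} Lift the terms of $\ov T_i$ to graded projective $\Lambda$-modules, with sum $P$, and lift the differential to a homogeneous map $\partial$. Suppose that $\partial^2P\subseteq PJ^n$ for some $n\geqslant1$. Then $\partial^2$ induces a chain map
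\[
\ov T_i\longrightarrow\ov T_i\otimes_AJ^n/J^{n+1}[2],
\]
which is null-homotopic by \eqref{twist}. Lift a homogeneous homotopy to $s:P\to PJ^n$. Then $(\partial-s)^2P\subseteq PJ^{n+1}$. For large $n$ there is no nonzero map $P\to PJ^n$ of internal degree zero. So after finitely many corrections we obtain a graded complex $T_i$ with $T_i\otimes_\Lambda A=\ov T_i$. It is minimal and indecomposable as a graded complex, since $\ov T_i$ is minimal and indecomposable.

Put $T=\bigoplus T_i$. For $j\neq0$ and every $n\in\Z$, the map
\[
\Hom(T,TJ^{n+1}[j])\longrightarrow\Hom(T,TJ^n[j])
\]
is surjective by \eqref{twist}. In each internal degree these spaces vanish for large $n$, so they all vanish. The cases $n=0,\pm1$ show that $T\oplus TJ$ is orthogonal.

\emph{Step 4: arcs.} The generators of $T$ lie in a finite interval of internal degrees. The graded projective $\Lambda$-modules generated in this interval are the projective modules over a finite dimensional gentle algebra. Its quiver has the vertices $(e,j)$, with $e\in E$ and $j$ in the interval, and its arrows and zero relations are the lifts of those of $\Lambda$.

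By Bekkert and Merklen \cite{BM}, an indecomposable perfect complex over a gentle algebra is a string or a band complex. A band complex $X$ has $\Hom(X,X[1])\neq0$, as is seen from the band complex with a Jordan block of twice the size. So each $T_i$ is a string complex. After forgetting the grading it is $X(\gamma_i)$ for an arc $\gamma_i$.

The $\gamma_i$ are distinct, because $T$ is orthogonal and the $\ov T_i$ are pairwise nonisomorphic. By Lemma \ref{count} they are the edges of a spine $\Delta$, and \eqref{delta} holds. As in the proof of Proposition \ref{endo}, $X(\gamma_i)J\cong X(\nu\gamma_i)$. Lemma \ref{count}, applied to $T\oplus TJ$, now shows that $\nu$ permutes the $\gamma_i$. Thus $\Delta$ is admissible and $T=T_\Delta$.
\end{proof}

\section{Quadratic functions on symplectic lattices}\label{quadratic}

Let $L$ be a unimodular symplectic lattice with symplectic basis $a_i,b_i$. Let $U$ be a finitely generated abelian group, and let $\ov t\in U$ satisfy $2\ov t=0$. A function $\Phi:L\to U$ satisfying \eqref{quad} is called \emph{quadratic}. It is \emph{full} if its values and $\ov t$ generate $U$. Put
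\[
\kappa(\Phi)=\sum_i\Phi(a_i)\otimes\Phi(b_i)\in Q(U,\ov t).
\]

\begin{proposition}\label{witt}
The element $\kappa(\Phi)$ does not depend on the symplectic basis. Two full quadratic functions $\Phi,\Phi':L\to U$ lie in the same $\Sp(L)$-orbit if and only if $\kappa(\Phi)=\kappa(\Phi')$.
\end{proposition}

\begin{proof}
In $Q(U,\ov t)$ we have $u\otimes v=-v\otimes u$ and $u\otimes u=\ov t\otimes u$. If $k=\sum(p_ia_i+q_ib_i)$, then $\Phi(k)=\sum(p_i\Phi(a_i)+q_i\Phi(b_i)+p_iq_i\ov t)$. Expanding, we obtain
\begin{equation}\label{change}
\kappa(\Phi+\langle k,-\rangle u)=\kappa(\Phi)+\Phi(k)\otimes u\qquad(u\in U).
\end{equation}
The transvection $\tau_k(x)=x+\langle k,x\rangle k$ satisfies
\begin{equation}\label{transv}
\Phi\circ\tau_k^n=\Phi+n\langle k,-\rangle(\Phi(k)+\ov t).
\end{equation}
By \eqref{change} it preserves $\kappa$. Transvections generate $\Sp(L)$, so $\kappa$ is an invariant.

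Now let $\kappa(\Phi)=\kappa(\Phi')$. We use induction on the number of indecomposable summands of $U$, the case $U=0$ being trivial. Write $U=U_0\oplus C$ with $C=\langle s\rangle\cong\Z/q$ and $\ov t\in C$. Here $q$ is a prime power if $U$ has torsion, and $q=0$ otherwise. Such a decomposition exists because an element of order two lies in a cyclic direct summand of order a power of two.

By induction we may assume that $\Phi$ and $\Phi'$ have the same $U_0$-component $\Phi_0$. This is a surjective homomorphism; let $L_0$ be its kernel. Then $\Phi'=\Phi+\langle k,-\rangle s$ for some $k\in L$, and $\Phi(k)\otimes s=0$ by \eqref{change}.

Let $\pi:U\to\Z/q$ be the projection onto $C$, and let $\chi:U\to\Z/q$ be any homomorphism vanishing on $C$. The bilinear form
\[
(u,v)\longmapsto\chi(u)\pi(v)-\pi(u)\chi(v)+\pi(\ov t)\chi(u)\chi(v)
\]
vanishes on all pairs $(u+\ov t,u)$, so it factors through $Q(U,\ov t)$. It takes $\Phi(k)\otimes s$ to $\chi(\Phi(k))$. As $\chi$ is arbitrary, $\Phi_0(k)\in qU_0$. Changing $k$ by an element of $qL$, we may assume that $k\in L_0$.

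Put $f=\pi\Phi$ and $f'=\pi\Phi'$, so that $f(k)=f'(k)$. By fullness, each of $f,f'$ maps $L_0$ onto $C/\langle\ov t\rangle$. There are three cases.

\emph{Case 1: $q=2$ and $\ov t=s$.} The form $\pi(u)\pi(v)$ also factors through $Q(U,\ov t)$, so $f(k)=0$. By \eqref{transv}, $\Phi'=\Phi\circ\tau_k$.

\emph{Case 2: $q$ is a power of a prime $p$, and $\ov t\in pC$.} If $f(k)$ is a unit, then $\Phi'=\Phi\circ\tau_k^n$ for a suitable $n$. Otherwise choose $l\in L_0$ such that $f(l)$ and $f'(l)$ are units. This is possible because a group is not the union of two proper subgroups. Then $f'(l-k)$ is a unit too. So the function
\[
\Phi+\langle l,-\rangle s=\Phi'+\langle l-k,-\rangle s
\]
lies in the orbits of both $\Phi$ and $\Phi'$.

\emph{Case 3: $q=0$.} Then $\ov t=0$, and $f,f'$ are linear. If $f(k)=0$, replace $\Phi'$ by $\Phi'\circ\tau_l$, where $l\in L_0$ and $f(l)f'(l)\neq0$. This replaces $k$ by $k+f'(l)l$, so we may assume that $c=f(k)\neq0$.

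For each prime dividing $c$ there is an element of $L_0$ on which neither $f$ nor $f'$ vanishes modulo that prime. The Chinese remainder theorem therefore gives $b\in L_0$ with $f(b)=1$ and $f'(b)$ prime to $c$. Put $k_1=k-cb$ and $n=\langle b,k_1\rangle$. Then $f(k_1)=0$ and $f'(b)=1-n$. Choose integers $i,j$ with $(1-n)i+ncj=1$, and define
\[
\sigma(x)=x+\langle k,x\rangle b+\langle ib+jk_1,x\rangle k_1.
\]
A direct expansion gives
\[
\langle\sigma x,\sigma y\rangle-\langle x,y\rangle
=\big((1-n)i+ncj-1\big)\big(\langle b,x\rangle\langle k_1,y\rangle-\langle k_1,x\rangle\langle b,y\rangle\big)=0.
\]
So $\sigma\in\Sp(L)$. Moreover $\Phi_0\sigma=\Phi_0$ and $f\sigma=f'$, that is, $\Phi\circ\sigma=\Phi'$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof1}

$(1)\Rightarrow(2)$. By symmetry we may assume that $\B'$ is not exceptional. By \cite{Ri1} and Propositions \ref{all} and \ref{endo}, $A(\B')\cong A(\B_\Delta)$ for an admissible spine $\Delta$ in the surface of $\B$. Proposition \ref{iso} gives $\B'\cong\B_\Delta$. An isomorphism of Brauer data extends, disc by disc, to an equivalence of decorated surfaces, and (2) follows.

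\medskip
$(2)\Rightarrow(1)$. An equivalence carries $\Gamma'$ to an admissible spine $\Delta\subset S$ with $\B_\Delta\cong\B'$. Apply Propositions \ref{endo} and \ref{iso}.

\medskip
$(2)\Rightarrow(3)$. This follows from Lemma \ref{quot}, formula \eqref{local} and the first assertion of Proposition \ref{witt}.

\medskip
$(3)\Rightarrow(2)$. By \eqref{genus} the numbers $o$ agree. So there is a bijection between the marked points of $\ov S$ and $\ov S{}'$ which respects their kinds, the multiplicities and the values $\varphi(c_x)$. By Proposition \ref{witt} there is a symplectic isomorphism $H_1(\ov S)\to H_1(\ov S{}')$ which carries $\Phi$ to $\Phi'$. The mapping class group maps onto the symplectic group \cite{FM}, and points can be moved by isotopies. Hence one orientation preserving diffeomorphism induces both the bijection and the isomorphism. We use it to identify $\ov\Sigma=\ov\Sigma{}'$.

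The homomorphism $\varphi'-\varphi$ vanishes on the fibre and on the $c_x$, so it factors through $H_1(\ov S)$. Its values lie in $R$, since $\Phi=\Phi'$. It is therefore a sum of maps $\pm\langle-,a\rangle\beta$, where $a$ is one of the curves $a_i,b_i$ and $\beta$ is one of the given generators of $R$. For $g=2$ the generator $2t$ is not needed, because $\sum_x\beta_x=2t$ by \eqref{PH}.

The Dehn twist about a simple closed curve $a$ changes $\varphi$ by $\pm\langle-,a\rangle\varphi(a)$, with a sign depending only on conventions \cite{HJ}. Let $a'$ be a curve disjoint from $a$ such that $a$ and $a'$ cobound a subsurface $Y$. The twist about $a$, followed by the inverse twist about $a'$, changes $\varphi$ by $\pm\langle-,a\rangle\varphi(\partial Y)$. We use two choices of $Y$ and apply \eqref{PH}.
\begin{itemize}
\item If $Y$ is an annulus containing the single marked point $x$, then $\varphi(\partial Y)=\beta_x$.
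\item If $g\geqslant3$ and $Y$ has genus one and no marked points, then $\varphi(\partial Y)=-2t$.
\end{itemize}
These diffeomorphisms fix the marked points and the values $\varphi(c_x)$, and they act trivially on $H_1(\ov S)$. So their effects add up, and a suitable product of them and their inverses carries $\varphi$ to $\varphi'$. Lemma \ref{quot} gives (2).

\medskip
Finally, let $\B$ and $\B'$ be exceptional with derived equivalent algebras. As above, $A(\B')\cong A(\B_\Delta)$, and $\B_\Delta$ is exceptional by Proposition \ref{iso}. For an exceptional datum with $n$ edges, $H$ is a transitive set for the abelian group $\langle\rho,\iota\rangle$. So either $H=\Z/n\times\Z/2$ with two vertices, or $H=\Z/2n$ with one vertex. The data $\B$ and $\B_\Delta$ have the same $|V|$, $|E|$, $N$ and multiplicities, so we may assume that they have the same $(H,\iota,\rho,d)$.

Since $d\leqslant2$, the graph $\Gamma/\langle\nu\rangle$ has first Betti number at most one. An equivalence of decorated surfaces acts on its first homology by $\pm1$. Thus the classes $[\Theta]$ of $\B$ and $\B_\Delta$ are equal or mutually inverse. The automorphism $\iota$ of $(H,\iota,\rho,d)$ inverts $\Theta$. In either case $\B\cong\B_\Delta$, so $A(\B)\cong A(\B')$. \hfill$\Box$

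\section{Proof of Theorem \ref{T2} and examples}\label{examples}

Let $\theta=1$. Then $\varphi$ takes its values in $\Z\times\Z/N$. The map $(w,n)\mapsto w+2m_0n$ identifies the quotient of this group by $(-2,m_0^{-1})$ with $\Z/2N$, and it sends $t$ to $2$. By \eqref{local}, a midpoint gives $\beta_x=N-1$ with $N$ even, and this generates $\Z/2N$. In the absence of midpoints the $\beta_x$ generate the multiples of $r$. So in all cases the quotient by the $\beta_x$ is $\Z/r$, and $\varphi(a_i),\varphi(b_i)$ become $x_i,y_i$. It remains to compute the Arf datum, which is trivial for $g=0$.

If $g=1$, then $U=\langle x_1,y_1\rangle\subseteq\Z/r$ is determined by $\gcd(r,x_1,y_1)$. Since $U$ is cyclic, $Q(U,0)=0$.

Let $g\geqslant2$, so that $U\subseteq\Z/\gcd(r,4)$. If $r$ is odd, then $U=0$. In this case there is a folded edge, which is a loop, or some $p_f$ is odd, so neither graph is bipartite.

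Suppose that $r$ is even. Then no edge is folded and all $p_f$ are even. By \eqref{wind}, $w$ modulo $2$ counts the edges of a closed path in $\Gamma/\langle\nu\rangle$. So $\Gamma$ is bipartite exactly when all $x_i,y_i$ are even.
\begin{itemize}
\item If $r\equiv2\pmod4$, then $\ov t=0$ and $Q(U,0)=0$. The group $U$ is $0$ or $\Z/2$ according as $\Gamma$ is bipartite or not.
\item If $4\mid r$ and $\Gamma$ is not bipartite, then $U=\Z/4$ and $\ov t=2$. The relation $3\otimes1=0$ gives $Q(U,\ov t)=0$.
\item If $4\mid r$ and $\Gamma$ is bipartite, then $U=\{0,2\}$, $Q(U,\ov t)=\Z/2$ and $\kappa=\sum_i(x_i/2+1)(y_i/2+1)$.
\end{itemize}
Theorem \ref{T2} now follows from Theorem \ref{T1}. \hfill$\Box$

\begin{example}
Consider the algebra $\Omega^{(1)}(T,\sigma_s,\theta)$ of \cite{BHS}, where the cycle of $T$ has length $k$, and put $l=\gcd(s,k)$. Then $N=k/l$, $g=0$ and all multiplicities are $1$. If $T$ has $o(T)$ outer and $i(T)$ inner edges, the two faces have
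\[
p_f=l+2\,o(T)/N\qquad\text{and}\qquad p_f=l+2\,i(T)/N,
\]
and their scalars $\lambda_f$ are $\theta$ and $\theta^{-1}$ in some order. These lengths are the numbers $2p'+1$ and $2q'+1$ of the normal form $\Lambda(p',q',k',s',\theta)$ found in \cite{BHS}. By Theorem \ref{T1}, the two face types form a complete derived invariant for this family.
\end{example}

For the next example, start with a graph embedded in a closed oriented surface, and a homomorphism $\mu$ to $\Z/N$ defined on the first homology of the complement of its vertices and centres. If $\mu(c_v)=1$ for all vertices $v$, the associated branched covering gives a Brauer datum with all multiplicities $1$. The values $\mu(a_i)$ and $\mu(b_i)$ may be chosen freely.

\begin{example}
(1) Take one vertex and two loops on a torus, with $N=3$ and $\theta=1$. There is one face, of type $(4,-1,1)$, and $r=6$. The loops give curves with $w=\pm1$, so $x_1$ and $y_1$ can be arbitrary odd residues modulo $6$. The choices $(1,1)$ and $(3,3)$ give two algebras with six simple modules which are not derived equivalent.

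(2) Take two vertices joined by five edges, in the same cyclic order at both ends. The surface has genus two. With $N=2$ and $\theta=1$ there is one face, of type $(10,0,1)$, and $r=4$. The graph is bipartite, and the sum in Theorem \ref{T2}(3) takes both values as $\mu$ varies. This gives two algebras with ten simple modules which are not derived equivalent.

In each pair the numbers $N$ and $g$, the multiplicities, the face types and the bipartiteness agree.
\end{example}

\begin{example}
Let $H=\Z/4$, $\rho h=h+1$, $\iota h=h+2$ and $d=4$, and put $\theta(0)=\xi$ and $\theta(1)=\omega$. The resulting algebra $A_{\xi,\omega}$ has two simple modules and dimension $16$. Here $N=1$, $g=1$ and $G/R=\Z/2\times K^*$. On the two loops $\Phi$ takes the values $(1,\xi)$ and $(1,\omega)$. By Theorem \ref{T1}, the algebras $A_{\xi\omega^{2n},\,\omega}$, $n\in\Z$, are all derived equivalent. By Proposition \ref{iso}, an isomorphism can only permute and invert the two parameters. So if $\omega$ is not a root of unity, these algebras fall into infinitely many isomorphism classes.
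\end{example}

We have not treated stable equivalences. Derived equivalent selfinjective algebras are stably equivalent of Morita type, and Brauer graph algebras have been classified under the latter relation in \cite{LCLX}. This suggests the following problem.

\medskip\noindent
\textbf{Question.} Are the invariants of Theorem \ref{T1}(3) preserved by stable equivalences of Morita type between non-exceptional selfinjective special biserial algebras?

\begin{thebibliography}{99}
\small

\bibitem{AR} S. Al-Nofayan, J. Rickard, Rigidity of tilting complexes and derived equivalence for self-injective algebras, arXiv:1311.0504.

\bibitem{APS} C. Amiot, P.-G. Plamondon, S. Schroll, A complete derived invariant for gentle algebras via winding numbers and Arf invariants, Selecta Math. 29 (2023).

\bibitem{As} H. Asashiba, The derived equivalence classification of representation-finite selfinjective algebras, J. Algebra 214 (1999), 182--221.

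\bibitem{BM} V. Bekkert, H. A. Merklen, Indecomposables in derived categories of gentle algebras, Algebr. Represent. Theory 6 (2003), 285--302.

\bibitem{BHS} R. Bocian, T. Holm, A. Skowro\'nski, Derived equivalence classification of one-parametric selfinjective algebras, J. Pure Appl. Algebra 207 (2006), 491--536.

\bibitem{CCWX} L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander--Reiten translation and the representation dimension of tame algebras, arXiv:2611.41684.

\bibitem{Ed} A. L. Edmonds, Surface symmetry I, Michigan Math. J. 29 (1982), 171--183.

\bibitem{Ei} F. Eisele, Bijections of silting complexes and derived Picard groups, J. London Math. Soc. 106 (2022).

\bibitem{FM} B. Farb, D. Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.

\bibitem{Gn} W. Gnedin, Calabi--Yau properties of ribbon graph orders, preprint, 2019; Silting theory under change of rings, preprint, 2022.

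\bibitem{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, Flat surfaces and stability structures, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem{HS} B. Huisgen-Zimmermann, M. Saor\'in, Geometry of chain complexes and outer automorphisms under derived equivalence, Trans. Amer. Math. Soc. 353 (2001), 4757--4777.

\bibitem{HJ} S. Humphries, D. Johnson, A generalization of winding number functions on surfaces, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem{Jo} D. Johnson, Spin structures and quadratic forms on surfaces, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{Ka} M. Kauer, Derived equivalence of graph algebras, Contemp. Math. 229 (1998), 201--213.

\bibitem{KR} M. Kauer, K. W. Roggenkamp, Higher-dimensional orders, graph-orders, and derived equivalences, J. Pure Appl. Algebra 155 (2001), 181--202.

\bibitem{LP} Y. Lekili, A. Polishchuk, Derived equivalences of gentle algebras via Fukaya categories, Math. Ann. 376 (2020), 187--225.

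\bibitem{LCLX} N. Li, P. Chen, Y. Liu, B. Xing, Classification of Brauer graph algebras under stable equivalence of Morita type, arXiv:2608.22715.

\bibitem{LL} N. Li, Y. Liu, Fractional Brauer configuration algebras I: definitions and examples, preprint, 2024.

\bibitem{OPS} S. Opper, P.-G. Plamondon, S. Schroll, A geometric model for the derived category of gentle algebras, arXiv:1801.09659.

\bibitem{OZ} S. Opper, A. Zvonareva, Derived equivalence classification of Brauer graph algebras, Adv. Math. 402 (2022), 108341.

\bibitem{Ri1} J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989), 436--456.

\bibitem{Ri2} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem{Ri3} J. Rickard, Lifting theorems for tilting complexes, J. Algebra 142 (1991), 383--393.

\bibitem{SW} A. Skowro\'nski, J. Waschb\"usch, Representation-finite biserial algebras, J. Reine Angew. Math. 345 (1983), 172--181.

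\bibitem{X1} B. Xing, Invariants of derived equivalences for admissible fractional Brauer graph algebras, arXiv:2604.06557.

\bibitem{X2} B. Xing, Two-term tilting complexes of biserial fractional Brauer graph algebras, arXiv:2605.27738.

\end{thebibliography}

\end{document}
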